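\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\LL{{\mathcal L}}
\newcommand\FF{{\mathcal F}}
\newcommand\AV{{\mathcal{AV}}}
\newcommand\Vir{\mathfrak{Vir}}
\newcommand\Z{{\mathbb Z}}
\newcommand\N{{\mathbb N}}
\newcommand\C{{\mathbb C}}

\title[A short proof of locality]
{A short proof of locality of superconformal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Billig's theorem that a pluperfect superconformal algebra has a finite spanning family of mutually local homogeneous distributions. We obtain the distributions by applying the Virasoro field to elements of the algebra, and derive their locality from the Leibniz rule. The only result we quote is the classification of simple cuspidal modules for the Virasoro algebra.
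\end{abstract}

\maketitle

\section{Introduction}

A superconformal algebra is a Lie superalgebra which contains the Virasoro algebra and has weight spaces of bounded dimension. A conjectural list of the simple ones was drawn up in 1988 by Victor Kac and Johan van de Leur \cite{KL}, and was later enlarged by the exceptional algebra of Shun-Jen Cheng and Kac \cite{CK}. The parallel problem for finite conformal superalgebras was solved by Davide Fattori and Kac \cite{FK}. To pass from one problem to the other one needs locality, which is built into the notion of a conformal superalgebra, but is absent from the definition of a superconformal algebra.

This link was supplied by Yuly Billig \cite{B}, who established locality for all pluperfect superconformal algebras, a class containing the simple ones. His theorem is the starting point of the recent preprint of Haibo Chen, Mingqian Liu and Yong Yang \cite{CLY} on the completeness of the Kac--van de Leur list. It is quoted there from \cite{B}, and we know of no other proof of it.

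The argument of \cite{B} rests on the work of Billig and Vyacheslav Futorny \cite{BF}. From the classification of simple cuspidal Virasoro modules \cite{M}, \cite{MP} and a quartic identity in the enveloping algebra, they deduced that the Virasoro field $L(z)$ satisfies a relation
\begin{equation}
\label{rel}
(z-w)^N L(z) L(w) = 0
\end{equation}
on every cuspidal module. They also showed that such a module has a cuspidal $\AV$-cover, on which Laurent polynomials act as well. Billig applies the structure theory of $\AV$-modules to the cover of a superconformal algebra, chooses a triangular basis, and builds distributions from this basis. Their locality is then extracted from (\ref{rel}) by two descending inductions, each of which treats one exceptional eigenvalue separately.

In this paper we use instead the distributions $[L(z), x]$, where $x$ is an arbitrary element of the algebra. Their locality follows from (\ref{rel}) by one application of the Leibniz rule and a lemma of a few lines, which merges two Virasoro fields into one. No cover, structure theory, special basis or exceptional case is needed. The same lemma replaces the quartic identity of \cite{BF}, so we prove (\ref{rel}) as well. Thus the classification of simple cuspidal modules is the only ingredient of the original proof that we assume.

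The following picture motivates the argument, but is not a part of it. Relation (\ref{rel}) says informally that vector fields on a circle with disjoint supports act with zero product. If the support of $\eta$ is disjoint from those of $\xi$ and $\xi'$, then the Leibniz expansion of $0 = \xi\eta[\xi' x, y]$ has a single surviving term, $[\xi\xi' x, \eta y]$. Hence $[\,[\xi,\xi']x, \eta y] = 0$, and commutators span the vector fields supported in an open arc. Such commutator arguments are classical for groups of homeomorphisms, see for instance \cite{E}. Polynomial vector fields cannot have disjoint supports, and multiplication by a power of $z-w$ will serve as a substitute.

Section 2 contains the definitions and the statement of the theorem. In Section 3 we prove the merging lemma and deduce (\ref{rel}). Locality is established in Section 4, where we also select a finite spanning family.

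\section{Superconformal algebras and cuspidal modules}

All vector spaces are over $\C$. Let $\Vir$ be the Lie algebra with a basis $\{L_n \,|\, n \in \Z\}$ and relations $[L_n, L_k] = (n-k) L_{n+k}$. For a $\Vir$-module $M$ and $j \in \C$ we put
$$M_j = \{ m \in M \,|\, L_0 m = -jm \}.$$
The sign is chosen so that $L_n M_j \subset M_{j+n}$.

\begin{definition}
A $\Vir$-module $M$ is \emph{cuspidal} if $M = \bigoplus_{j \in \C} M_j$, the dimensions of the spaces $M_j$ have a common finite bound, and the set of weights $\{ j \,|\, M_j \neq 0\}$ meets only finitely many cosets of $\Z$.
\end{definition}

Submodules and quotients of cuspidal modules are again cuspidal.

\begin{definition}[\cite{B}]
A \emph{superconformal algebra} is a Lie superalgebra $\LL$ whose even part contains $\Vir$ as a subalgebra, and which is cuspidal under the adjoint action of $\Vir$. It is \emph{pluperfect} if
$$\LL_0 = \sum_{j \neq 0} [\LL_j, \LL_{-j}].$$
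\end{definition}

By a \emph{distribution} we mean a series $a(z) = \sum_{n \in \Z} a_n z^{-n-1}$ whose coefficients $a_n \in \LL$ have a common parity. It is \emph{homogeneous} if there is $\delta \in \C$ such that $a_n \in \LL_{n+\delta}$ for all $n$. Distributions $a$ and $b$ are \emph{local} to each other if $(z-w)^K [a(z), b(w)] = 0$ for some $K \in \N$. A family is \emph{mutually local} if this holds for any two of its members, equal or not.

\begin{definition}[\cite{B}]
We say that $\LL$ is a \emph{graded Lie superalgebra of formal distributions} with a \emph{spanning family} $\FF$ if $\FF$ is a mutually local family of homogeneous distributions whose coefficients span $\LL$.
\end{definition}

In \cite{B} the index $n$ may run over any coset of $\Z$, but we shall not need this freedom. The sign convention for the grading is immaterial, since the substitution $z \mapsto z^{-1}$ preserves locality.

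Our aim is to prove the following result.

\begin{theorem}[\cite{B}, Theorem 2.7]
\label{main}
If a superconformal algebra $\LL$ is pluperfect, then it is a graded Lie superalgebra of formal distributions, and its spanning family may be chosen finite.
\end{theorem}

For $\alpha \in \C$ and $\beta \in \C/\Z$, the \emph{tensor module} $V(\alpha,\beta)$ has a basis $\{e_k \,|\, k \in \beta\}$, on which $\Vir$ acts by
$$L_n e_k = -(k + \alpha n) e_{k+n}.$$
The one result that we use without proof is due to Olivier Mathieu and, independently, to Christiane Martin and Alain Piard.

\begin{theorem}[\cite{M}, \cite{MP}]
\label{simple}
A simple cuspidal $\Vir$-module is isomorphic to a tensor module, to the trivial submodule $\C e_0$ of $V(0,\Z)$, or to the quotient $V(0,\Z)/\C e_0$.
\end{theorem}

It follows that every cuspidal module $M$ has finite length. Indeed, let $S$ consist of $0$ and one non-zero element from each coset of $\Z$ containing a weight of $M$. A non-zero subquotient of $M$ has a simple subquotient, so by Theorem \ref{simple} it has a weight in $S$. Hence the length of any chain of submodules in $M$ is at most $\sum_{j \in S} \dim M_j$.

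\section{Merging of Virasoro fields}

We work with formal series in independent commuting variables. We only multiply series in disjoint sets of variables, or a series by a polynomial, so all products are defined. Linear maps are applied to series coefficientwise.

We begin with a standard observation (cf. \cite{B}, Section 3).

\begin{lemma}
\label{poly}
Let $A(z,w) = \sum_{p,q \in \Z} A_{p,q} z^{-p-1} w^{-q-1}$ have coefficients in a vector space. Then $(z-w)^N A(z,w) = 0$ if and only if for every $s \in \Z$ the function $q \mapsto A_{s-q,q}$ is a polynomial of degree less than $N$. In this case each value of this function is a linear combination of its values at any $N$ distinct integers.
\end{lemma}

\begin{proof}
The coefficients of $(z-w)^N A(z,w)$ are the sums
$$\sum_{i=0}^N (-1)^i \binom{N}{i} A_{p+N-i,\,q+i},$$
which are, up to sign, the $N$-th finite differences of these functions. The last claim is Lagrange interpolation.
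\end{proof}

Consider the Virasoro field $L(z) = \sum_{n \in \Z} L_n z^{-n-1}$, with coefficients in the enveloping algebra $U(\Vir)$. Since $[L_{m+1}, L_n] - [L_m, L_{n+1}] = 2L_{m+n+1}$, we have
\begin{equation}
\label{comm}
(u-z)[L(u), L(z)] = 2 \sum_{m,n \in \Z} L_{m+n+1} u^{-m-1} z^{-n-1}.
\end{equation}
The coefficients on the right depend only on $m+n$, and therefore
\begin{equation}
\label{virloc}
(u-z)^2 [L(u), L(z)] = 0.
\end{equation}

The next lemma is our main tool. In its applications $E$ is a space of formal series in some other variables, and $R$ is the ring of polynomials in those variables.

\begin{lemma}
\label{merge}
Let $E$ be a module over a commutative $\C$-algebra $R$, let $\Phi: U(\Vir) \to E$ be a $\C$-linear map, and let $f \in R[t]$. If
$$f(z) f(u)\, \Phi\big(L(z) L(u)\big) = 0,$$
then
$$f(z)^2\, \Phi\big(L(z)\big) = 0.$$
\end{lemma}

\begin{proof}
Denote the series (\ref{comm}) by $C(u,z)$. Interchange $z$ and $u$ in the hypothesis, subtract, and multiply by $u-z$. This gives
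$$f(z) f(u)\, \Phi\big(C(u,z)\big) = 0.$$
The polynomial $u-z$ divides $f(u) - f(z)$ and annihilates $C(u,z)$ by (\ref{virloc}), so we may replace $f(u)$ with $f(z)$. Now take the coefficient at $u^0$, which for $C(u,z)$ equals $2L(z)$.
\end{proof}

As a first application we recover the theorem of Billig and Futorny. The induction on length is theirs, and Lemma \ref{merge} takes the place of the identity in \cite{BF}, Theorem 3.3.

\begin{proposition}[\cite{BF}, Corollary 3.4]
\label{ann}
For every cuspidal $\Vir$-module $M$ there exists $N \in \N$ such that $(z-w)^N L(z) L(w) = 0$ on $M$.
\end{proposition}

\begin{proof}
In a tensor module
$$L_{s-q} L_q e_k = (k + \alpha q)\big(k + q + \alpha(s-q)\big) e_{k+s},$$
which has degree at most $2$ in $q$. By Lemma \ref{poly} and Theorem \ref{simple}, we may take $N = 3$ when $M$ is simple.

Now let $M'$ be a proper non-zero submodule of $M$. By induction on length, the claim holds for both $M'$ and $M/M'$ with some $N \geq 2$. The coefficients of $(u-v)^N L(u) L(v)$ map $M$ into $M'$, where the coefficients of $(z-w)^N L(z) L(w)$ vanish. Thus on $M$
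$$(z-w)^N (u-v)^N L(z) L(w) L(u) L(v) = 0.$$
Multiply this by $(z-v)^N (u-w)^N$. By (\ref{virloc}) we may then interchange $L(w)$ and $L(u)$, obtaining
$$f(z) f(u)\, L(z) L(u) L(w) L(v) = 0, \qquad f(t) = (t-w)^N (t-v)^N.$$
Lemma \ref{merge}, with $\Phi(X) = X L(w) L(v)$ acting on $M$, yields
$$(z-w)^{2N} (z-v)^{2N} L(z) L(w) L(v) = 0.$$
Apply the lemma once more, in the variables $w, v$, with $\Phi(X) = L(z) X$ and the polynomial $(z-t)^{2N}$. We get $(z-w)^{4N} L(z) L(w) = 0$ on $M$.
\end{proof}

\section{Local distributions in superconformal algebras}

Let $\LL$ be a superconformal algebra. Using Proposition \ref{ann}, fix $N$ such that (\ref{rel}) holds on $\LL$. We write the adjoint action of $U(\Vir)$ by juxtaposition, so that for $x \in \LL$
$$L(z) x = \sum_{n \in \Z} [L_n, x] z^{-n-1}.$$

\begin{proposition}
\label{local}
For all $x, y \in \LL$,
$$(z-w)^{2N} [L(z) x, L(w) y] = 0.$$
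\end{proposition}

\begin{proof}
Each $L_n$ acts as an even derivation of $\LL$, so
\begin{align*}
L(z) L(w) [L(u) x, y] ={}& [L(z) L(u) x, L(w) y] + [L(w) L(u) x, L(z) y] \\
&+ [L(z) L(w) L(u) x, y] + [L(u) x, L(z) L(w) y].
\end{align*}
Multiply this equality by $(z-w)^N (u-w)^N$. By (\ref{rel}), every term containing the product $L(z) L(w)$ or $L(w) L(u)$ disappears, and what remains is
$$(z-w)^N (u-w)^N [L(z) L(u) x, L(w) y] = 0.$$
Now apply Lemma \ref{merge} with $\Phi(X) = [X x, L(w) y]$ and $f(t) = (t-w)^N$.
\end{proof}

Finitely many of these distributions suffice for all non-zero weights. Let $J \subset \C$ consist of $N$ elements from each coset of $\Z$ containing a weight of $\LL$. Let $B$ be a basis of the finite-dimensional space $\bigoplus_{j \in J} \LL_j$, homogeneous with respect to both weight and parity. The following is a variant of the finiteness argument in \cite{BF}, Section 4.

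\begin{lemma}
\label{span}
For $j \neq 0$, the space $\LL_j$ lies in the span of the elements $L_n x$ with $n \in \Z$, $x \in B$.
\end{lemma}

\begin{proof}
Take a non-zero $y \in \LL_j$. There are exactly $N$ integers $q$ with $j + q \in J$. By (\ref{rel}) and Lemma \ref{poly}, the vector $j^2 y = L_0 L_0 y$ is a linear combination of the vectors $L_{-q} L_q y$ for these $q$. For each of them $L_q y$ belongs to the span of $B$.
\end{proof}

To reach weight zero we add brackets, as in \cite{B}. For this we need a form of Dong's Lemma (\cite{K}, Lemma 3.2), and we include its usual proof.

\begin{lemma}
\label{dong}
Let $a(z)$, $b(z)$ belong to a mutually local family, and let $p \in \Z$. The family remains mutually local after adjoining $d(z) = [a_p, b(z)]$.
\end{lemma}

\begin{proof}
Let $c$ be a distribution local to both $a$ and $b$, and let $K$ be a common exponent of locality for the three pairs. The series
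$$[[a(z), b(w)], c(u)] = [a(z), [b(w), c(u)]] \pm [b(w), [a(z), c(u)]]$$
is annihilated by $(z-w)^K$, as seen from the left side, and by $(z-u)^K (w-u)^K$, as seen from the right side. The ideal generated by these two polynomials contains
$$(w-u)^{3K} = (w-u)^K \big((w-z) + (z-u)\big)^{2K}.$$
Taking the coefficient at $z^{-p-1}$, we see that $d$ is local to $c$. Thus $d$ is local to every member of the family, including $a$ and $b$. We may therefore take $c = d$, and conclude that $d$ is local to itself.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\FF$ be the finite family of homogeneous distributions
$$L(z) x, \qquad [L_p x, L(z) y], \qquad \text{where } x, y \in B, \ \ 0 \leq p < 2N.$$
It is mutually local by Proposition \ref{local} and Lemma \ref{dong}, since the distributions of the second kind may be adjoined one at a time. By Lemma \ref{span}, the span of its coefficients contains $\LL_j$ for every $j \neq 0$.

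Since $\LL$ is pluperfect, Lemma \ref{span} also shows that $\LL_0$ lies in the span of the brackets $[L_m x, L_n y]$ with $x, y \in B$ and $m, n \in \Z$. By Proposition \ref{local} and Lemma \ref{poly}, such a bracket is a linear combination of the elements
$$[L_p x, L_{m+n-p}\, y], \qquad 0 \leq p < 2N.$$
These are coefficients of distributions in $\FF$. Hence the coefficients of $\FF$ span $\LL$.
\end{proof}

We close by explaining why the exceptional case of \cite{B} did not arise.

\begin{remark}
In the tensor module $V(\alpha,\beta)$ we have
$$L(z) e_k = -z^k \sum_{m \in \beta} \big(\alpha m + (1-\alpha) k\big) e_m z^{-m-1}.$$
If $\alpha \neq 1$, we recover $\sum_m e_m z^{-m-1}$ by dividing by $z^k$ and comparing two values of $k$. If $\alpha = 1$, we only obtain $\sum_m m e_m z^{-m-1}$. The factor $m$, which in \cite{B} has to be inserted for the eigenvalue $\alpha = 1$ and tracked through both inductions, is thus supplied by $L(z)$ itself.
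\end{remark}

\end{document}
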